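\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Prefactor of the Spin-Depairing Rate\\ of Attractive Fermi Gases on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Prompted by the availability of synthetic forces in ultracold atoms, we calculate the absolute rate at which a weak spin-dependent force $F$ breaks the pairs of a one-dimensional attractive Fermi gas. The rate per length has the form $(aF/2\pi)e^{-\pi F_{\rm th}/F}$. The threshold $F_{\rm th}$ was obtained in Phys. Rev. A \textbf{85}, 013610 (2012), while $a$ has remained an empirical factor. By combining a crossing relation of the Bethe ansatz solution with the instanton method, we express $a$ at arbitrary filling and coupling as a double contour integral of a dressed phase shift. At half filling we find $a=1$ for every coupling, which also fixes the breakdown rate of the Mott insulator. In the dilute continuum gas, $a=\exp[7\zeta(3)/\pi^2]\simeq2.35$. An independent calculation with a Toeplitz determinant reproduces the dilute limit and gives the crossover to the ionization of isolated pairs.
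\end{abstract}
\maketitle

\section{Introduction}
Ultracold atoms can be confined to one dimension and accelerated by time-dependent synthetic gauge fields \cite{dalibard,lin}. If the force is opposite for the two spin states of an attractive Fermi gas, it pulls the pairs apart, and the paired ground state decays by tunneling. This is a many-body counterpart of Zener breakdown and of Schwinger pair creation.

The exponent of the decay rate is well understood. Oka and Aoki \cite{oka} obtained it for the Mott insulator from the Bethe ansatz with complex twists \cite{fukui} and the Landau-Dykhne method \cite{dykhne}. Uchino and Kawakami \cite{uk} treated the attractive gas at arbitrary filling and wrote the rate as
\begin{equation}
\frac{\Gamma}{L}=-\frac{aF}{2\pi}\ln\left(1-e^{-\pi F_{\rm th}/F}\right).
\label{eq:empirical}
\end{equation}
They calculated $F_{\rm th}$ and left $a$ undetermined. Later work has covered ac fields \cite{oka2}, insulators described by the sine-Gordon model \cite{takasan}, the ionization of a single pair \cite{lenarcic}, and the ground state in a spin-dependent linear potential \cite{busch}.

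Meanwhile, to our knowledge, the factor $a$ has not been calculated for these models. It has been fitted to simulations \cite{oka3}, or set to unity by counting one two-level crossing per Bloch period \cite{oka2}; see also Ref.~\cite{extended}. For a Lorentz-invariant theory with a gap to all excitations, $a=1$ is known \cite{stone,voloshin}. That result does not cover the Fermi gas. The fragments of a pair have a nonrelativistic dispersion, and they interact with the gapless sound mode of the remaining pairs while they tunnel.

In this paper, we determine $a$ in the weak-field limit at arbitrary filling and coupling. The result is Eq.~\eqref{eq:main}. We integrate out the sound mode around a closed world line, following the idea used for photons by Affleck, Alvarez, and Manton \cite{aam}. The coupling to that mode is read off from the finite-size spectrum, as in the theory of mobile impurities \cite{imambekov,essler}. The step that joins these methods is a crossing relation, which continues the energy, momentum, and phase shift of a fragment analytically around the whole world line.

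Our statements about the Bethe ansatz integral equations are exact. The passage to a decay rate uses the semiclassical method and a long-wavelength expansion, whose assumptions are listed in Sec.~IV. It is a derivation in that sense, and is not a mathematical theorem on the time-dependent Schr\"odinger equation. We therefore test it in the dilute limit by a calculation that uses neither the instanton nor the effective action.

Section II specifies the model. Section III derives the phase shift and the crossing relation. In Sec.~IV, we obtain the decay rate and evaluate it at half filling. Section V treats the dilute limit in two independent ways. Section VI gives a summary and comments on the continuum model.

\section{Hamiltonian}
We consider the Hubbard ring with a flux $\Phi=Ft$ per site on the spin sector,
\begin{align}
H={}&-\sum_{j,\sigma=\pm1}\left(e^{i\sigma\Phi}c^\dagger_{j\sigma}c_{j+1\sigma}+\text{H.c.}\right)\nonumber\\
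&-4u\sum_j n_{j\uparrow}n_{j\downarrow},
\label{eq:H}
\end{align}
where $u>0$ and $\hbar=1$. A particle of spin $\sigma$ feels the force $\sigma F$. The system starts in the spin-balanced ground state with filling $n$. By particle-hole symmetry it suffices to take $0<n\le1$.

We denote by $\Gamma$ the number of pairs broken per unit time, with $L\to\infty$ taken before $F\to0$. It refers to the stage at which broken pairs are still rare. Recombination and interference between successive Bloch periods are not included.

A particle-hole transformation of one spin component maps Eq.~\eqref{eq:H} to the half-filled repulsive model with $U=4u$, electric field $F$, and spin polarization $1-n$ per site. All results below thus apply to that Mott insulator as well.

\section{Bethe Ansatz Equations at Imaginary Momentum}
Let us introduce
\begin{equation}
\theta_m(x)=2\tan^{-1}\frac{x}{mu},\quad
\mathcal K_m=\frac{\theta_m'}{2\pi},\quad \kappa=\frac{\pi}{2u}.
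\end{equation}
A state with $M$ pairs of rapidities $\Lambda_\alpha$ and with unpaired up-spin particles of rapidities $\lambda_j=\sin k_j$ obeys, for $\Phi=i\Psi$ \cite{book,uk},
\begin{align}
2L\,\text{Re}\sin^{-1}(\Lambda_\alpha+iu)={}&2\pi J_\alpha+\sum_\beta\theta_2(\Lambda_\alpha-\Lambda_\beta)\nonumber\\
&+\sum_j\theta_1(\Lambda_\alpha-\lambda_j),
\label{eq:bae}\\
k_jL=2\pi I_j+iL\Psi&+\sum_\beta\theta_1(\lambda_j-\Lambda_\beta).
\end{align}
We call an unpaired particle a spinon. By spin symmetry, a down spinon has the same dispersion and the same scattering with pairs as an up spinon.

\subsection*{Dressed Functions}
In the bulk limit the pairs occupy $[-B,B]$. For a function $w$, we define $w^{\rm dr}$ on the whole real axis by
\begin{equation}
w^{\rm dr}(\Lambda)=w(\Lambda)-\int_{-B}^{B}\mathcal K_2(\Lambda-\Lambda')w^{\rm dr}(\Lambda')d\Lambda'.
\label{eq:dress}
\end{equation}
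The density, energy, and phase shifts of the pairs are
\begin{align}
\rho&=\frac1\pi\left[\text{Re}\frac{1}{\sqrt{1-(\Lambda+iu)^2}}\right]^{\rm dr},\\
\epsilon&=\left[-4\,\text{Re}\sqrt{1-(\Lambda+iu)^2}-2\mu\right]^{\rm dr},\\
\phi_m(\Lambda|\lambda)&=\frac1{2\pi}\left[\theta_m(\Lambda-\lambda)\right]^{\rm dr}.
\end{align}
Here $n=2\int_{-B}^B\rho\,d\Lambda$ and $\epsilon(\pm B)=0$. Half filling corresponds to $B=\infty$, and the sound velocity is $v=\epsilon'(B)/2\pi\rho(B)$. The energy and momentum of a spinon are
\begin{align}
e(\lambda)&=-2\sqrt{1-\lambda^2}-\mu-\int_{-B}^B\mathcal K_1(\lambda-\Lambda)\epsilon(\Lambda)d\Lambda,
\label{eq:e}\\
p(\lambda)&=\sin^{-1}\lambda-\int_{-B}^B\theta_1(\lambda-\Lambda)\rho(\Lambda)d\Lambda.
\label{eq:p}
\end{align}
Under the complex twist, the lowest spinon has $\lambda=iy$ and $p=i\Psi$, and the spin gap is $2e(iy)$ \cite{uk}.

We shall need a second form of Eq.~\eqref{eq:dress}. If $w=\mathcal K_1*w_0$, where $*$ is convolution on the real axis, Fourier transformation gives
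\begin{equation}
w^{\rm dr}=r_0*w_0+\int_{|\Lambda'|>B}r_1(\Lambda-\Lambda')w^{\rm dr}(\Lambda')d\Lambda',
\label{eq:outer}
\end{equation}
with $r_0=1/(4u\cosh\kappa\Lambda)$ and $r_1=r_0*\mathcal K_1$. Both kernels are positive, even, and decreasing in $|\Lambda|$, and $\int r_1=1/2$.

For $\rho$ and $\epsilon'$, the functions $w_0(t)$ are $1/(\pi\sqrt{1-t^2})$ and $4t/\sqrt{1-t^2}$ on $|t|<1$, and vanish elsewhere. Iteration of Eq.~\eqref{eq:outer} then shows that $\rho>0$. It also shows that $\epsilon'>0$ for $\Lambda>0$, since on odd functions the kernels act as $r_i(\Lambda-\Lambda')-r_i(\Lambda+\Lambda')>0$ with $\Lambda,\Lambda'>0$.

\subsection*{Phase Shift at the Fermi Points}
Let us next ask how a broken pair displaces the Fermi points. We introduce the counting function $Y$, with $Y(\Lambda_\alpha)=J_\alpha$, and define the edges by $Y(B_\pm)=\pm M/2$. Replacing the sum over $\beta$ in Eq.~\eqref{eq:bae} by an integral and integrating by parts, we have
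\begin{align}
&Y(\Lambda)+\int_{B_-}^{B_+}\mathcal K_2(\Lambda-\Lambda')Y(\Lambda')d\Lambda'\nonumber\\
&=\frac L\pi\text{Re}\sin^{-1}(\Lambda+iu)-\frac1{2\pi}\sum_j\theta_1(\Lambda-\lambda_j)\nonumber\\
&\quad-\frac{M}{4\pi}\left[\theta_2(\Lambda-B_+)+\theta_2(\Lambda-B_-)\right].
\end{align}
The variations with respect to $B_\pm$ cancel between the two sides. If one pair is replaced by two spinons, therefore,
\begin{equation}
\delta Y=-\sum_{j=1}^2\phi_1(\Lambda|\lambda_j)+\frac{\phi_2(\Lambda|B)+\phi_2(\Lambda|-B)}{2}.
\end{equation}
The edge condition reads $L\rho(B)\delta B_++\delta Y(B)=-1/2$, and that for $B_-$ follows by reflection. For $Q_\pm=\pm L\rho(B)\delta B_\pm$ we obtain
\begin{gather}
Q_\pm=f(\pm\lambda_1)+f(\pm\lambda_2),
\label{eq:Q}\\
f(\lambda)=\phi_1(B|\lambda)-\frac{1+\phi_2(B|B)+\phi_2(B|-B)}{4}.
\label{eq:f}
\end{gather}
The displaced edges contribute $\pi v(Q_+^2+Q_-^2)/L$ to the finite-size energy \cite{essler}. Thus a spinon shifts the charges of the right- and left-moving sound modes by $f(\lambda)$ and $f(-\lambda)$, respectively.

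\subsection*{Crossing Relation}
The functions $e$, $p$, and $f$ are analytic in the strip $|\text{Im}\lambda|<u$, apart from the cuts of $e$ and $p$ on the real axis at $|\lambda|\ge1$. Their boundary values satisfy
\begin{equation}
X(\lambda+iu)+X(\lambda-iu)=0,\quad X=e,\,p,\,f,
\label{eq:crossing}
\end{equation}
for $-B<\lambda<B$.

To see this, we approach the boundary from inside the strip and use
\begin{align}
\mathcal K_1(x+iu)+\mathcal K_1(x-iu)&=\mathcal K_2(x)+\delta(x),\\
\theta_1(x+iu)+\theta_1(x-iu)&=\theta_2(x)+\pi\,\text{sgn}\,x.
\label{eq:fusion}
\end{align}
Inserting the first identity in Eq.~\eqref{eq:e} and in the derivative of Eq.~\eqref{eq:p}, we find
\begin{align}
e(\Lambda+iu)+e(\Lambda-iu)&=\epsilon(\Lambda)\,\Theta(|\Lambda|-B),
\label{eq:eb}\\
p'(\Lambda+iu)+p'(\Lambda-iu)&=2\pi\rho(\Lambda)\,\Theta(|\Lambda|-B),
\label{eq:pb}
\end{align}
where $\Theta$ is the step function. Since $p$ is odd, Eq.~\eqref{eq:crossing} follows for $e$ and $p$.

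For $f$, we put $\eta(\Lambda)=\frac12\text{sgn}(\Lambda-\lambda)$ and note that
\begin{align}
\int_{-B}^B\mathcal K_2(\Lambda-\Lambda')&\eta(\Lambda')d\Lambda'=\frac{\theta_2(\Lambda-\lambda)}{2\pi}\nonumber\\
&-\frac{\theta_2(\Lambda-B)+\theta_2(\Lambda+B)}{4\pi}.
\end{align}
Together with Eq.~\eqref{eq:fusion}, this gives
\begin{align}
\phi_1(\Lambda|\lambda+iu)&+\phi_1(\Lambda|\lambda-iu)\nonumber\\
&=\eta(\Lambda)+\frac{\phi_2(\Lambda|B)+\phi_2(\Lambda|-B)}2.
\end{align}
At $\Lambda=B$, the right-hand side is twice the constant subtracted in Eq.~\eqref{eq:f}. This completes the proof of Eq.~\eqref{eq:crossing}.

All three functions obey $X(\bar\lambda)=\overline{X(\lambda)}$, so that Eq.~\eqref{eq:crossing} makes them purely imaginary on the two boundary segments. Schwarz reflection then continues them along the entire imaginary axis, with
\begin{equation}
X(\lambda+2iu)=-X(\lambda).
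\label{eq:anti}
\end{equation}
Since $e$ is even, the gap closing $e(iu)=0$ found in Ref.~\cite{uk} is a special case.

\subsection*{Closed Curve of the Spinon}
We now show that the point $(e,\Psi)$, with $\Psi=-ip(iy)$, traces a smooth closed curve without self-intersection as $y$ runs from $0$ to $4u$.

We apply Cauchy's formula to $p'$ and $e'$ in the cut strip, with the kernel $\kappa/\sinh\kappa(\lambda'-\lambda)$. The two boundaries combine into Eq.~\eqref{eq:pb} and the derivative of Eq.~\eqref{eq:eb}. The jumps across the cuts are $2i\,\text{sgn}\,t/\sqrt{t^2-1}$ for $p'$ and $4i|t|/\sqrt{t^2-1}$ for $e'$. Combining positive and negative arguments, we obtain
\begin{align}
\frac{d\Psi}{dy}=\frac{\cos\kappa y}{u}\bigg[&\int_B^\infty\frac{\pi\rho(\Lambda)\cosh\kappa\Lambda}{|\cosh\kappa(\Lambda+iy)|^2}d\Lambda\nonumber\\
&+\int_1^\infty\frac{\sinh\kappa t\;dt}{\sqrt{t^2-1}\,|\sinh\kappa(t+iy)|^2}\bigg],
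\label{eq:dPsi}\\
\frac{de}{dy}=-\frac{\sin\kappa y}{u}\bigg[&\int_B^\infty\frac{\epsilon'(\Lambda)\sinh\kappa\Lambda}{2|\cosh\kappa(\Lambda+iy)|^2}d\Lambda\nonumber\\
&+\int_1^\infty\frac{2t\cosh\kappa t\;dt}{\sqrt{t^2-1}\,|\sinh\kappa(t+iy)|^2}\bigg].
\label{eq:de}
\end{align}
Both brackets are positive, so the tangent never vanishes. For $0<y<u$, $e$ decreases from $e_0\equiv e(0)$ to zero, while $\Psi$ increases from zero to the critical twist $\Psi_{\rm cr}$. Parity and Eq.~\eqref{eq:anti} supply the other three quadrants.

Near $y=u$ we have $e\propto\sqrt{\Psi_{\rm cr}-\Psi}$, so that the curve has no corner at any $n>0$. The area it encloses is the Landau-Dykhne exponent of Ref.~\cite{uk}:
\begin{equation}
\mathcal A=4\int_0^{\Psi_{\rm cr}}e\,d\Psi=\pi F_{\rm th}.
\label{eq:area}
\end{equation}

\section{Decay Rate}
Our main result is that, as $F\to0$,
\begin{equation}
\frac\Gamma L\simeq\frac{aF}{2\pi}e^{-\mathcal A/F}
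\label{eq:rate}
\end{equation}
with
\begin{equation}
\ln a=-\frac12\oint\!\!\oint\left[\frac{f(\lambda)-f(\lambda')}{z(\lambda)-z(\lambda')}\right]^2dz(\lambda)\,dz(\lambda').
\label{eq:main}
\end{equation}
Here $z(\lambda)=e(\lambda)-vp(\lambda)$, and both rapidities run from $0$ to $4iu$. By the results of Sec.~III, the integrand is smooth and periodic. The symmetry $\lambda\to\bar\lambda$ shows that the integral is real.

Besides the Bethe ansatz description of Sec.~III, the derivation rests on two assumptions.
\begin{enumerate}
\item The rate is given by the Euclidean bounce \cite{callan}, and the dominant bounce is the single spinon loop that also yields the Landau-Dykhne exponent.
\item At long distances the loop and the sound mode are described by a local action with a derivative expansion. Its coefficients are those of a straight world line, continued to imaginary momentum.
\end{enumerate}

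\subsection*{Effective Action of the Loop}
An up spinon follows the classical trajectory $p=Ft$, $x=e(p)/F$, and a down spinon follows its mirror image. In imaginary time $\tau=it$, the two join into the closed curve
\begin{equation}
(x,\tau)=\frac1F(e,-\Psi).
\label{eq:loop}
\end{equation}
We orient the line forward in time for up spin and backward for down spin. The action of the line is $\oint(e\,d\tau+\Psi dx)=2\mathcal A/F$. The force contributes $-F$ times the enclosed area, that is, $-\mathcal A/F$. Their sum is the exponent in Eq.~\eqref{eq:rate}.

The loop has a size of order $1/F$, so that $F$ controls the derivative expansion. Let $\ell$ be the arc length, $\chi$ the direction of the tangent, and $\varphi_\pm$ the chiral fields of the sound mode with free action $S_0$. Through order $F^0$, the most general action is
\begin{align}
S={}&\oint\mathcal T(\chi)d\ell-F\,\text{Area}+S_0[\varphi_\pm]\nonumber\\
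&-i\sum_\pm\oint f_\pm(\chi)\,d\varphi_\pm\nonumber\\
&+\oint\left[g_1(\chi)\,d\chi+Fg_2(\chi)\,d\ell\right].
\label{eq:action}
\end{align}
The tension $\mathcal T$ is fixed by the exact dispersion. The second line contains the couplings to the sound mode of scaling dimension one. The last line contains a curvature term and a possible dipole moment of the spinon.

Vertex operators of $\varphi_\pm$ do not appear. They either change the number of pairs, which is conserved along the line, or transfer a finite multiple of the momentum $\pi n$, which takes the spinon away from the saddle. The remaining operators give corrections that vanish as $F\to0$.

We normalize the fields by $\langle\varphi_\pm\varphi_\pm'\rangle=-\ln(z_\pm-z'_\pm)$, where $z_\pm=x\mp vt$. On a straight line, the second line of Eq.~\eqref{eq:action} shifts the two chiral charges by $f_\pm$ and leaves the oscillator spectrum unchanged. Comparison with Eq.~\eqref{eq:Q} gives $f_\pm=f(\pm\lambda)$, up to signs that drop out below. This is the usual matching for a mobile impurity \cite{imambekov,essler}.

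Spin reversal changes the sign of $F$, reverses the orientation of the line, and leaves $\varphi_\pm$ unchanged. It therefore requires
\begin{equation}
g_{1,2}(\chi+\pi)=-g_{1,2}(\chi),\quad f_\pm(\chi+\pi)=-f_\pm(\chi).
\end{equation}
The second condition agrees with Eq.~\eqref{eq:anti}, which we derived independently. In particular, $f_\pm$ is smooth where the two spinons meet. The first condition makes the last line of Eq.~\eqref{eq:action} vanish on the loop \eqref{eq:loop}, which is centrally symmetric. An overall statistical sign of the loop is fixed by $\Gamma>0$.

The shape of the loop fluctuates by a relative amount of order $F^{1/2}$. At order $F^0$, the integrals over the shape and over $\varphi_\pm$ thus factorize.

\subsection*{Fluctuations of the Shape}
We have just seen that no local term of order $F^0$ survives. Hence the integral over shapes is the same in any two theories that share the tension $\mathcal T$ and the reversal symmetry. We evaluate it in a free-fermion model with the lower of two bands filled,
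\begin{equation}
\mathcal H(p)=\begin{pmatrix}d(p)&e_0\\ e_0&-d(p)\end{pmatrix},\quad d(p)=\sqrt{e(p)^2-e_0^2}.
\end{equation}
Its particles and holes have the dispersion $e(p)$ and are related by charge conjugation.

By Eqs.~\eqref{eq:dPsi} and \eqref{eq:de}, $d(p)$ can be chosen odd and analytic around the segment from $-i\Psi_{\rm cr}$ to $i\Psi_{\rm cr}$. The levels $\pm e(p)$ have square-root crossings at the ends of this segment. For a real symmetric two-level Hamiltonian with such a crossing, the transition probability is asymptotically $e^{-\mathcal A/F}$ with unit prefactor \cite{dykhne}. Momentum states pass through $p=0$ at the rate $FL/2\pi$.

The classical action and the shape fluctuations together therefore give $(F/2\pi)e^{-\mathcal A/F}$. This extends the relativistic result \cite{stone,voloshin} to the present dispersion.

\subsection*{Fluctuations of the Sound Mode}
On the loop we have $z_+=z(\lambda)/F$ and $z_-=z(-\lambda)/F$. The Gaussian average over $\varphi_+$ is
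\begin{equation}
\left\langle e^{i\oint f\,d\varphi_+}\right\rangle=\exp\left[\frac12\oint\!\!\oint\frac{f(\lambda)f(\lambda')}{(z-z')^2}dz\,dz'\right],
\end{equation}
where $z'$ stands for $z(\lambda')$ and $F$ has cancelled.

The short-distance divergence is proportional to the perimeter and is already contained in the exact tension. We accordingly take the finite part. Another prescription would differ only by local terms of the kind already considered in Eq.~\eqref{eq:action}.

The left-moving mode gives the same factor, by $\lambda\to-\lambda$. Thus
\begin{equation}
\ln a=\text{f.p.}\oint\!\!\oint\frac{f(\lambda)f(\lambda')}{(z-z')^2}dz\,dz'.
\label{eq:fp}
\end{equation}
The finite part of $\oint dz'/(z-z')^2$ is zero. We may therefore replace $f(\lambda)f(\lambda')$ by $-[f(\lambda)-f(\lambda')]^2/2$, which gives Eq.~\eqref{eq:main}.

\subsection*{Half Filling}
Equation \eqref{eq:f} shows that $-f'(\lambda)$ is the value of $[\mathcal K_1(\Lambda-\lambda)]^{\rm dr}$ at $\Lambda=B$. This function obeys Eq.~\eqref{eq:outer} with the source $r_0(\Lambda-\lambda)$. Taking the supremum over $|\Lambda|\ge B$ and using $\int r_1=1/2$, we find
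\begin{equation}
|f'(iy)|\le\frac{1}{2u\sinh\kappa B}.
\label{eq:bound}
\end{equation}
At half filling $f$ is constant along the loop, and hence
\begin{equation}
a=1\quad\text{for }n=1\text{ and every }u.
\end{equation}
Symmetry leads to the same conclusion. At $n=1$ the spinon is a singlet of the charge SU(2) \cite{ek}, so it cannot couple linearly to the currents $\partial\varphi_\pm$.

Close to half filling, Eq.~\eqref{eq:outer} gives
\begin{equation}
1-n=\int_{|\Lambda|>B}\rho\,d\Lambda\ge\frac1\pi e^{-\kappa(B+1)}.
\end{equation}
Since the contour tends smoothly to that at $n=1$, Eq.~\eqref{eq:bound} implies $\ln a=O((1-n)^2)$ at fixed $u$.

For $B=\infty$, only the second integrals remain in Eqs.~\eqref{eq:dPsi} and \eqref{eq:de}. Expanding them in $e^{-\kappa t}$, we recover Melzer's series \cite{melzer} at imaginary rapidity:
\begin{align}
e&=\frac8\pi\sum_{m\ {\rm odd}}\frac{K_1(m\kappa)}{m}\cos m\kappa y,\\
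\Psi&=\frac4\pi\sum_{m\ {\rm odd}}\frac{K_0(m\kappa)}{m}\sin m\kappa y,
\end{align}
where $K_\nu$ are modified Bessel functions and $m>0$. The area follows from orthogonality, and the rate is fully explicit:
\begin{equation}
\frac\Gamma L\simeq\frac F{2\pi}\exp\left[-\frac{32}{\pi F}\sum_{m\ {\rm odd}}\frac{K_0(m\kappa)K_1(m\kappa)}{m}\right].
\label{eq:half}
\end{equation}
For $U=4u=8$, the first two terms give $F_{\rm th}=1.668$, the value quoted in Ref.~\cite{oka2}.

Equation \eqref{eq:half} justifies the attempt frequency $F/2\pi$ assumed in Ref.~\cite{oka2}, where the gapless mode was neglected. The fits of Ref.~\cite{oka3} include a spin factor of two and correspond to $a$ between $1.1$ and $1.5$ in our normalization. They were made at finite field with $F_{\rm th}$ also adjusted, and so do not directly test the limit $F\to0$.

\section{Dilute Limit}
\subsection*{Limit of the Contour Integral}
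Let us take $n\to0$ at fixed $u$, so that $B\to0$ and $v=O(B)$. For $|y|\le u$, the leading terms are
\begin{gather}
e=2\sqrt{1+u^2}-2\sqrt{1+y^2},\quad\Psi=\sinh^{-1}y,\\
f=\frac1{2\pi i}\ln\frac{u+y+iB}{u-y-iB}-\frac14.
\label{eq:fdilute}
\end{gather}
We use the coordinate $\xi=e/e_0$ and define an even function by
\begin{equation}
G(\xi)=2\ln\frac{u+|y|}{u-|y|}\quad(|\xi|\le1),
\end{equation}
with $G=0$ for $|\xi|>1$. We also put
\begin{equation}
h(q)=1-\frac{q}{2\pi}\hat G(q),\quad\hat G(q)=\int G(\xi)e^{-iq\xi}d\xi.
\end{equation}
The logarithmic singularity of $G$ at $\xi=0$ cancels the constant in $h$ at large $q$. Its square-root behavior at $\xi=\pm1$ leaves $h=O(q^{-1/2})$.

The contour $z=e-iv\Psi$ collapses onto the two sides of a segment. The side with $\Psi>0$ lies below that with $\Psi<0$. By Eqs.~\eqref{eq:anti} and \eqref{eq:fdilute}, the values of $f$ on these two sides are
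\begin{equation}
f_{\gtrless}(\xi)=\pm\frac{G(\xi)}{4\pi i}-\frac14\,\text{sgn}\,\xi.
\end{equation}
We may extend both sides to the whole real axis, because they are traversed in opposite directions and $f_>=f_<$ for $|\xi|>1$. With $(\xi\mp i0)^{-2}=-\int_0^\infty qe^{\mp iq\xi}dq$, Eq.~\eqref{eq:fp} becomes
\begin{align}
\ln a=\int_0^\infty q\big[&2\hat f_>(q)\hat f_<(-q)-\hat f_>(q)\hat f_>(-q)\nonumber\\
&-\hat f_<(q)\hat f_<(-q)\big]dq.
\label{eq:thin}
\end{align}
For $q>0$, the transforms are
\begin{align}
\hat f_>(q)&=-\hat f_<(-q)=\frac{ih}{2q},\\
\hat f_<(q)&=-\hat f_>(-q)=\frac{i(2-h)}{2q}.
\end{align}

The region $|\xi|=O(B)$, where the logarithm is cut off, gives no further contribution. There $f_>$ and $f_<$ are proportional to $\ln(\xi-i\delta)$ and $\ln(\xi+i\delta)$, up to constants, with $\delta>0$ of order $B$. These functions have $\hat f_>(q)=\hat f_<(-q)=0$ for $q>0$, and every term of Eq.~\eqref{eq:thin} contains one of the two factors. The finite separation of the sides only multiplies the first term by a decaying exponential in $q$.

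We thus obtain
\begin{equation}
\lim_{n\to0}\ln a=\int_0^\infty\frac{dq}{q}\,h(q)\left[h(q)-1\right].
\label{eq:dilute}
\end{equation}

In the continuum model, which is the subsequent limit $u\to0$, the integral can be done in closed form. Here $|\xi|=1-y^2/u^2$, and integration by parts gives
\begin{equation}
h(q)=1-\frac2\pi\int_0^1\frac{\sin q\xi}{\xi\sqrt{1-\xi}}d\xi.
\end{equation}
The Mellin transform of $h-1$ for $-1<\text{Re}\,s<0$ is a beta integral. It equals
\begin{equation}
\tilde h(s)=\frac{\sqrt\pi}{s\cos(\pi s/2)\,\Gamma_{\rm E}(1/2-s)},
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function. The same expression is the transform of $h$ for $0<\text{Re}\,s<1/2$. Parseval's formula, on a vertical line in the latter strip, gives
\begin{align}
\ln a&=\int\frac{ds}{2\pi i}\tilde h(s)\tilde h(-s)=\int\frac{ds}{2\pi i}\frac{\tan^2(\pi s/2)-1}{s^2}\nonumber\\
&=\frac8{\pi^2}\sum_{m\ {\rm odd}}\frac1{m^3}=\frac{7\zeta(3)}{\pi^2}.
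\label{eq:zeta}
\end{align}
In the last line we closed the contour on the double poles at positive odd $s$. Hence $a\simeq2.35$. The factor $a$ was interpreted as a suppression in Refs.~\cite{oka3,uk}, but in this limit the sound mode enhances the decay.

\subsection*{Direct Calculation}
We now obtain Eq.~\eqref{eq:dilute} from the many-body wave function. We take $n\to0$ and $F\to0$ with $n/F$ fixed. During the tunneling time, of order $1/F$, a pair moves and spreads by much less than the spacing $2/n$. The other pairs can then be regarded as static.

Consider first an isolated pair, a problem studied in Ref.~\cite{lenarcic}. Its relative motion has the Hamiltonian $-4\cos k-4u\delta_{r0}-Fr$. The bound state is $\sqrt{\tanh b}\,e^{-b|r|}$ with $\sinh b=u$. Under the barrier, the wave function is proportional to $(4\sinh\Psi)^{-1/2}e^{-\int\Psi dr}$ with $Fr=2e$. Matching the two forms, we find the outgoing flux
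\begin{equation}
\gamma_0=\nu\,e^{-\mathcal A_0/F},\quad\nu=\frac{4u^2}{\sqrt{1+u^2}},
\end{equation}
where $\mathcal A_0$ is the area \eqref{eq:area} at $n=0$. Each fragment leaves the barrier at the distance $x_0=e_0/F$ from its starting point.

On its way, a fragment may pass another pair at a distance $x$. The scattering is reflectionless, and by the Bethe ansatz equations the transmission amplitude is, up to a sign,
\begin{equation}
e^{-i\theta_1(iy)}=\frac{u+y}{u-y},
\end{equation}
with $y$ fixed by $e(iy)=F|x|$. The flux is thus multiplied by $e^{G(x/x_0)}$. Summing over the pair that breaks, we have
\begin{equation}
\Gamma=\gamma_0\Big\langle\sum_{i=1}^M\prod_{j\ne i}e^{G[(x_j-x_i)/x_0]}\Big\rangle.
\end{equation}

At low density, the phase $\theta_2$ drops out of Eq.~\eqref{eq:bae} and the pairs are impenetrable. Their positions have the distribution \cite{girardeau}
\begin{equation}
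\frac1{M!L^M}\prod_{i<j}\left|e^{2\pi ix_i/L}-e^{2\pi ix_j/L}\right|^2.
\end{equation}
We fix one pair at the origin and integrate over the others with Heine's identity. The result is a Toeplitz determinant,
\begin{gather}
\Gamma=\gamma_0\det\left[(e^V)_{j-k}\right]_{j,k=1}^{M-1},
\label{eq:toeplitz}\\
V(x)=G(x/x_0)+2\ln\left|1-e^{2\pi ix/L}\right|,
\end{gather}
where subscripts denote Fourier coefficients on the ring and $L>2x_0$.

Equation \eqref{eq:toeplitz} holds for any ratio $n/F$. For $nx_0\ll1$ it gives $\Gamma=M\gamma_0$, the rate for isolated pairs. This rate has no prefactor proportional to $F$, so that Eq.~\eqref{eq:empirical} with a constant $a$ fails in that regime.

Let us turn to $nx_0\gg1$. As $x\to0$ we have $e^{G/2}\simeq\nu/(F|x|)$, and this divergence is cancelled by the correlation hole around the fixed pair. The function $V$ is therefore continuous, with
\begin{equation}
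V(0)=2\ln\frac{2\pi\nu}{FL}.
\end{equation}
Its Fourier coefficients are
\begin{equation}
V_0=\frac{x_0}L\hat G(0),\quad V_{\pm k}=-\frac{h(q_k)}k,\quad q_k=\frac{2\pi kx_0}{L},
\end{equation}
for $k\ge1$.

The strong Szeg\H{o} theorem \cite{deift} states that, for real $V$ with $\sum_{k\ge1}k|V_k|^2<\infty$, the logarithm of the determinant is
\begin{equation}
(M-1)V_0+\sum_{k\ge1}k|V_k|^2+o(1)
\end{equation}
as $M\to\infty$. The condition holds because $h=O(q^{-1/2})$. We apply the theorem at fixed $x_0/L$ and use the Fourier series at the origin, $V(0)=V_0-2\sum_kh(q_k)/k$. This yields
\begin{align}
\ln\frac\Gamma{\gamma_0}\simeq{}&\left(M-\frac12\right)V_0+\ln\frac{FL}{2\pi\nu}\nonumber\\
&+\sum_{k\ge1}\frac{h(q_k)[h(q_k)-1]}{k}.
\end{align}
Finally, we let $x_0/L\to0$ and obtain
\begin{align}
\frac\Gamma L\simeq{}&\frac F{2\pi}\exp\left[-\frac{\mathcal A_0}F+\frac{nx_0}2\hat G(0)\right]\nonumber\\
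&\times\exp\left[\int_0^\infty\frac{dq}q\,h(h-1)\right].
\label{eq:check}
\end{align}

To first order in $n$, Eq.~\eqref{eq:p} shifts $\Psi$ by $-nG/4$, while $e$ is unchanged. Hence $\mathcal A=\mathcal A_0-ne_0\hat G(0)/2$, and the first exponential in Eq.~\eqref{eq:check} is $e^{-\mathcal A/F}$. The second is the factor $a$ of Eq.~\eqref{eq:dilute}.

The direct calculation thus reproduces the power of $F$, the normalization $1/2\pi$, and the value of $a$ for every $u$. The limits $n\to0$ and $F/n\to0$ are taken in opposite orders in the two calculations, and their agreement is an independent test of the assumptions of Sec.~IV.

\section{Summary and Outlook}
We have determined the weak-field depairing rate of the attractive Hubbard ring, including its prefactor, at arbitrary filling and coupling. The crossing relation closes the spinon dispersion into a smooth curve. The area of this curve gives the known threshold field, and the variation of the phase shift along it gives the factor $a$ through Eq.~\eqref{eq:main}. At half filling, $a=1$ and the rate is given by Eq.~\eqref{eq:half}. At low density, Eq.~\eqref{eq:toeplitz} connects the collective rate to the ionization of single pairs. For intermediate fillings, the evaluation of $a$ requires only the linear equation \eqref{eq:dress} and a double integral of a smooth periodic function; we have not carried this out numerically.

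The same formulas hold for the continuum gas with kinetic energy $k^2$ and interaction $-4u\delta(x)$. One replaces $\sin^{-1}\lambda$ by $\lambda$ and $-2\sqrt{1-\lambda^2}$ by $\lambda^2$ in the bare functions. The cuts then disappear, and with them the second integrals in Eqs.~\eqref{eq:dPsi} and \eqref{eq:de}. The factor $a$ depends only on $n/u$ and tends to the value in Eq.~\eqref{eq:zeta} as $n/u\to0$. For large $n/u$, Eq.~\eqref{eq:bound} shows that the coupling to the sound mode is exponentially small, as expected from spin-charge separation.

We have not calculated the corrections at finite $F$, nor the terms with several loops that are implied by the logarithm in Eq.~\eqref{eq:empirical}. It would also be interesting to treat SU($N$) Fermi gases, where several kinds of gapped fragments compete and each has its own loop.

\end{document}
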